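\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\st}{\mathrm{st}}
\newcommand{\be}{\mathrm{be}}

\begin{document}

\title[Weak solutions of the Eulerian heat equation]
{Global weak solutions of the Eulerian heat equation for all data of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Eulerian heat equation of Brenier and Duan is a gradient flow for a closed
$(d-1)$-form and a volume form. They obtained dissipative solutions for data made
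of non-overlapping loops and asked what happens for general measures of finite
energy. We show that, in every dimension, all such data admit a global solution
in the sense of distributions which satisfies the energy inequality, and is
therefore also dissipative. We further show that weak-strong uniqueness is lost
if the energy inequality is allowed an arbitrarily small error.
\end{abstract}
\maketitle

\section*{Introduction}

Many parabolic equations are gradient flows for a transportation metric on volume
forms \cite{AGS}. Brenier and Duan \cite{BD} found a flow of this kind in which a
closed $(d-1)$-form, that is, a divergence-free field $B$, is carried along with
the volume form $\rho$. On $\T^d=(\R/\Z)^d$ their system is
\begin{gather}
\partial_tB+\nabla\cdot\Big(\frac{B\otimes P-P\otimes B}{\rho}\Big)=0,
\qquad\nabla\cdot B=0,\label{e1}\\
\partial_t\rho+\nabla\cdot P=0,\qquad
P=\nabla\cdot\Big(\frac{B\otimes B}{\rho}\Big),\label{e2}
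\end{gather}
and its energy is $\F[\rho,B]=\int|B|^2/(2\rho)$. They call it the Eulerian heat
equation, because the integral curves of $B/\rho$ move by
$\partial_tX=\partial_s^2X$ for as long as they do not meet.

The existence theorem of \cite{BD} has two limitations. First, the data must be a
superposition of loops without overlap. Its extension to all \emph{data of finite
energy}, namely to all finite Borel measures with
\begin{equation}\label{data}
\rho_0\ge0,\qquad B_0=\rho_0b_0,\qquad b_0\in L^2(\rho_0),\qquad\nabla\cdot B_0=0,
\end{equation}
is left open there. Second, the solutions are only \emph{dissipative}: they obey
a family of relative entropy inequalities, recalled in Appendix 2. Once curves
with different tangent vectors overlap, their stress is no longer
$B\otimes B/\rho$, and nothing guarantees (\ref{e1},\ref{e2}). We remove both
limitations.

\begin{definition}
A global \emph{weak solution} is a triple $(B,\rho,P)=(\rho b,\rho,\rho v)$ of
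time-dependent finite measures with the following properties. The pair $(B,\rho)$
is weak-$*$ continuous on $[0,\infty)$ and $\rho\ge0$. The energy is locally
bounded and $\int\rho|v|^2$ is locally integrable on $[0,\infty)$. Equations
(\ref{e1},\ref{e2}) hold in the sense of distributions, the nonlinear terms being
$\rho(b\otimes v-v\otimes b)$ and $\rho\,b\otimes b$. The solution is
\emph{admissible} if
\begin{equation}\label{energy}
\F[\rho,B](t)+\int_0^t\!\int_{\T^d}\rho|v|^2\le\F[\rho_0,B_0]
\qquad\text{for every }t\ge0.
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Let $d\ge1$. All data of finite energy admit a global admissible weak solution of
(\ref{e1},\ref{e2}). It is a dissipative solution in the sense of \cite{BD} on
every interval $[0,T]$.
\end{theorem}

By the weak-strong uniqueness theorem of \cite{BD}, this solution agrees with the
classical one while the latter exists. If one only wants a dissipative solution,
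the explicit formula of \cite{BD} remains valid for all data, with entire curves
in place of loops.

\begin{theorem}\label{explicit}
For all data of finite energy there is a finite shift-invariant measure $\eta$ on
the curves $\omega:\R\to\T^d$ solving $\omega'=b_0(\omega)$ such that
\[
(B,\rho,P)(t,x)=\int\!\!\int_0^1\delta(x-X)\,(\partial_sX,1,\partial_tX)\,ds\,d\eta(\omega),
\qquad X=e^{t\partial_s^2}\omega,
\]
is a global dissipative solution with these data.
\end{theorem}

Inequality \eqref{energy} cannot be relaxed at all without losing weak-strong
uniqueness.

\begin{theorem}\label{sharp}
Let the data \eqref{data} be smooth, with $\rho_0>0$ and
$b_0\wedge(b_0\cdot\nabla)b_0\not\equiv0$. For every continuous
$\varepsilon:(0,\infty)\to(0,1]$, infinitely many global weak solutions with these
data satisfy \eqref{energy} with $\int_0^t\varepsilon$ added to its right-hand side.
\end{theorem}

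Theorem \ref{explicit} follows quickly from the superposition principle
\cite{AGS} and the relative entropy computation of \cite{BD}. The description of
divergence-free measures by entire curves is due to Smirnov \cite{Sm}; see also
\cite{PS}.

Theorem \ref{main} needs three further steps. First, small random redistributions
of mass along each curve allow us to steer a planar projection of that curve. We
steer it so that the position of a point determines the curve on which it lies.
This removes all overlap, at an arbitrarily small but positive cost in energy.
Second, an overlap at a single instant releases energy when the curves are
reconnected. Third, a steered curve can be brought back exactly onto long arcs of
the unperturbed one at a prescribed time. Thus, if steering becomes necessary
after a time $t_0$, we can retain overlaps at times $T_n\downarrow t_0$, and these
pay for it in advance.

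\subsection*{Miscellaneous remarks}

\subsubsection*{Remark 1}
Duan \cite{Du} proved global existence of dissipative solutions for a related
model coming from Born--Infeld theory. Pressureless gases present the same overlap
problem. There, sticky solutions may fail to exist when $d\ge2$ \cite{BN}, and
Bianchini and Daneri \cite{BiD} showed that trajectories avoid each other for
generic data. Here the data are fixed and the dynamics is perturbed.

Passing from a relaxed solution to a weak one is also the aim of convex
integration \cite{DS}, and the analogue of Theorem \ref{main} for incompressible
fluids is the subject of the recent preprint \cite{Eu}. Our construction is
Lagrangian and uses neither work. Restarting a generalized solution with less
energy is a device familiar from selection arguments such as \cite{BFH}.

\subsubsection*{Remark 2}
Admissible weak solutions are not unique when $d\ge2$. Let $\rho_0$ be the length
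measure on the first two coordinate circles, with $b_0=e_1$ and $b_0=e_2$
respectively. These data are stationary. They are also generated by the single
loop whose derivative is $2$-periodic and equals $e_1$ on $(0,1)$ and $e_2$ on
$(1,2)$. Under the heat flow this loop satisfies $X^1+X^2=s$ and
$X(t,s+1)-X(t,s)=(1-y)e_1+ye_2$, where $y=X^1-X^2\in(0,1)$ for $t>0$. It is
therefore embedded, and Lemmas \ref{relax} and \ref{balance} below give a second
admissible weak solution.

\subsubsection*{Remark 3}
As in the definition of dissipative solutions, \eqref{energy} compares time $t$
with time $0$. We do not claim the inequality between two arbitrary times.

\section{Closed $(d-1)$-forms and ensembles of curves}

Curves in $\T^d$ are lifted to $\R^d$ when convenient. A curve is \emph{straight}
if its lift lies in a line, constant curves included, and \emph{bent} otherwise.
A subscript $s$ denotes a derivative, while a subscript $t$ denotes a value at
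time $t$.

\subsection{Superposition of entire curves}

Let $f$ be a finite nonnegative measure on $\T^d\times\R^d$ with finite second
moment. Its \emph{fields} are $(B,\rho)=\int(\xi,1)f(\cdot,d\xi)$, and we call
$\rho$ its density. Its energy and its \emph{defect} are
\[
\K(f)=\frac12\int|\xi|^2df,\qquad
\Delta(f)=\K(f)-\F[\rho,B]=\min_\beta\frac12\int|\xi-\beta(x)|^2df .
\]
So $\Delta$ is nondecreasing in $f$, and vanishes exactly when $f$ is carried by
a graph.

An \emph{ensemble} is a finite measure $\eta$ on $C(\R;\T^d)$ which is invariant
under all shifts of $s$, is carried by $H^1_{loc}$, and satisfies
$\int\!\int_0^1|\omega'|^2ds\,d\eta<\infty$. We write $f[\eta]$ for the image of
$ds|_{(0,1)}\,d\eta$ under $(\omega(s),\omega'(s))$, and use the above terms for
$\eta$ as well. By stationarity $\nabla\cdot B=0$, and by the ergodic theorem
almost every curve grows at most linearly. The straight and bent parts
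$\eta^\st$, $\eta^\be$ of $\eta$ are ensembles. We say that $\eta$ \emph{follows}
a Borel field $\beta$ if almost every curve either is constant at a zero of
$\beta$, or satisfies $\omega'=\beta(\omega)\ne0$ almost everywhere.

\begin{lemma}\label{rep}
If $\beta\in L^2(\rho)$ is Borel and $\nabla\cdot(\rho\beta)=0$, some ensemble
follows $\beta$ and has fields $(\rho\beta,\rho)$.
\end{lemma}

\begin{proof}
Represent $\rho|_{\{\beta=0\}}$ by constant curves. The remainder $\rho'$, which
we normalize if it is not zero, is a stationary solution of
$\partial_s\rho'+\nabla\cdot(\rho'\beta)=0$. The superposition principle
\cite[Theorem 8.2.1]{AGS} states that a narrowly continuous probability solution
of a continuity equation with square integrable velocity is the family of
marginals of a probability measure on integral curves. Apply it on $[0,1]$, after
embedding $\T^d$ in $\R^{2d}$. Both endpoints have law $\rho'$, so the pieces can
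be joined into a two-sided stationary Markov chain. Finally, average over the
shifts in $[0,1]$.
\end{proof}

\subsection{Relaxed solutions}

A \emph{relaxed solution} starting at time $t_0$ is a measurable family $f_t$,
defined for every $t$, together with measures in $(x,\xi,\zeta)$, defined for
almost every $t$, whose $(x,\xi)$-marginals are $f_t$. Integration against them is
written $\av{\cdot}$. We require $\K(f_t)$ to be locally bounded and
$\av{|\zeta|^2}$ to be locally integrable. We also require, for all smooth
$\phi(x)$ and $\psi(x)$,
\begin{gather}
\av{\xi\cdot\nabla\phi}=0,\qquad
\av{\zeta\cdot\psi+\xi^i\xi^j\partial_j\psi_i}=0,\label{r1}\\
\frac d{dt}\av{\xi\cdot\psi}=\av{(\xi^i\zeta^j-\xi^j\zeta^i)\partial_j\psi_i},\label{r2}\\
\frac d{dt}\av{\phi}=\av{\zeta\cdot\nabla\phi},\label{r3}
\end{gather}
the differentiated functions being absolutely continuous. The field $P=\rho v$ is
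the first moment in $\zeta$, and the \emph{excess} is
\[
\X(t)=\K(f_t)-\K(f_{t_0})+\int_{t_0}^t\av{|\zeta|^2}.
\]
Relaxed solutions can be added. They can be concatenated in time whenever the
fields $(B,\rho)$ match.

\begin{lemma}\label{relax}
Consider a relaxed solution on $[0,\infty)$ with $\Delta(f_0)=0$. Then
\eqref{energy} holds with $\X(t)$ added to its right-hand side. If $\Delta(f_t)=0$
for almost every $t$, then $(B,\rho,P)$ is a weak solution. If $\X\le0$, it is a
dissipative solution.
\end{lemma}

\begin{proof}
The first claim is Jensen's inequality. For the second, substitute $\xi=b(t,x)$
in (\ref{r1}--\ref{r3}), which are linear in $\zeta$. The third is checked in
Appendix 2.
\end{proof}

\subsection{Transportation of weighted curves}

A \emph{motion} on $[t_1,t_2]$ is a triple $(X,m,\gamma)$, smooth on
$(t_1,t_2)\times\R$, with scalar $m>0$ and $\gamma$, such that
\begin{equation}\label{motion}
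\partial_tX=\zeta+\gamma X_s,\qquad\text{where }\ \xi=X_s/m,\quad\zeta=\xi_s/m .
\end{equation}
We require that $m$ be continuous on the closed strip, that $m,1/m,m_s,\gamma$ be
bounded, and that $X\in C([t_1,t_2];H^1_{loc})\cap L^2(t_1,t_2;H^2_{loc})$ grow at
most linearly in $s$. Equation \eqref{motion} can be rewritten as
\begin{equation}\label{alpha}
\partial_tX=\alpha_2X_{ss}+\alpha_1X_s,\qquad
\alpha_2=m^{-2},\quad\alpha_1=\gamma-m_sm^{-3}.
\end{equation}
The curve carries the mass $m\,ds$, and loses it at the rate
\[
q=\big((\gamma m)_s-\partial_tm\big)/m .
\]
A motion is \emph{free} if $\gamma=0$ and $m=m(s)$. Then $q=0$, and $X$ solves the
heat equation in the variable $\sigma=\int_0^sm$. In particular it is analytic in
$(t,\sigma)$ for $t>t_1$. If a component $e\cdot X_s$ vanishes identically at one
such time, so do all its time derivatives, and it vanishes at all times. Hence
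free motions keep bent curves bent, and likewise for their linear projections.

Let $S$ be the unit shift. A \emph{family over} $\eta$ is a motion that depends in
a Borel way on $\omega$, in such a manner that replacing $\omega$ by $S\omega$
replaces $s$ by $s+1$. For such a family we set
$\av g=\int\!\int_0^1g(X,\xi,\zeta)\,m\,ds\,d\eta$, which also defines $f_t$. When
$\K(f_t)<\infty$, we have $f_t=f[\eta_t]$ for an ensemble $\eta_t$ made of the same
geometric curves. To obtain it, reparametrize by $\sigma$ and distribute the origin
over $[0,\int_0^1m]$ according to Lebesgue measure. This is the invariant measure
of a suspension flow over $S$.

\begin{lemma}\label{balance}
A family with $|q|\le1$ and $\K(f_{t_1})<\infty$ satisfies \eqref{r1}, \eqref{r2}
and
\[
\frac d{dt}\av\phi=\av{\zeta\cdot\nabla\phi-q\phi},\qquad
\frac d{dt}\K(f_t)=-\av{|\zeta|^2}+\frac12\av{q|\xi|^2},
\]
all terms being integrable in time.
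\end{lemma}

\begin{proof}
Let $H=m|\xi|^2/2$, and evaluate $\phi,\psi$ at $X$. From \eqref{motion},
\begin{gather*}
\phi_s=m\,\xi\cdot\nabla\phi,\qquad
(\xi\cdot\psi)_s=m(\zeta\cdot\psi+\xi^i\xi^j\partial_j\psi_i),\\
\partial_t(X_s\cdot\psi)-(\partial_tX\cdot\psi)_s
=m(\xi^i\zeta^j-\xi^j\zeta^i)\partial_j\psi_i,\\
\partial_t(m\phi)-(\gamma m\phi)_s=m(\zeta\cdot\nabla\phi-q\phi),\\
\partial_tH-(\xi\cdot\partial_tX-\gamma H)_s=-m|\zeta|^2+qH .
\end{gather*}
Multiply by $(1-|s|)_+$ and integrate in $s$ and $t$. Each $s$-derivative gives a
term $h\circ S-h$, with $h(\omega)$ finite. If such a term is bounded below by an
integrable function, it is integrable with mean zero. Indeed, truncating $h$
produces terms of mean zero, of the same sign and of smaller modulus; now use
Fatou's lemma and dominated convergence.

Apply this first to the last identity multiplied by $e^{-t}$. Since $q\le1$, the
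initial energy provides the lower bound. This proves that $\K$ is bounded and that
$\av{|\zeta|^2}$ is integrable. The same observation then applies to all five
identities.
\end{proof}

\subsection{Proof of Theorem \ref{explicit}}

Take $\eta$ from Lemma \ref{rep} with $\beta=b_0$, and let each curve move freely
with $m=1$. We call this the \emph{free evolution} of $\eta$. By Lemma
\ref{balance} it is a relaxed solution with $\X=0$, and Lemma \ref{relax} applies.
\qed

\section{Separation of curves}

\subsection{Straight curves}

Straight curves cannot be steered off their lines, but they never create a defect
among themselves.

\begin{lemma}\label{lines}
Let $\eta$ be an ensemble of straight curves following $\beta$. Its free evolution
$\eta_t$ follows a field $\beta_t(x)$, Borel in $(t,x)$, and all the densities
$\rho_t$ have the same null sets.

Let moreover $\eta'$ be an ensemble of straight curves following $\beta_T$, with
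density $\rho'\ll\rho_T$. Then its free evolution from time $T$ has density
$\rho_t'\ll\rho_t$, and $f[\eta_t']$ is carried by the graph of $\beta_t$.
\end{lemma}

\begin{proof}
Write a nonconstant curve as $x_0+y(s)e$ with $|e|=1$. Then $y'=g(y)\ne0$ almost
everywhere, for a Borel function $g$. Since
\[
\int_{s_1}^{s_2}|y'|\,ds=\int_{y(s_1)}^{y(s_2)}\operatorname{sgn}g,
\]
$y$ is injective, and we orient $e$ so that $y$ increases. By Poincar\'e
recurrence, $y$ maps onto $\R$ for almost every curve. Its inverse is absolutely
continuous, with derivative $1/|\beta(x_0+ye)|$. Also $e=\beta(x)/|\beta(x)|$ at
almost every point $x$ of the line. Thus almost every point $x$ of the line
determines the whole parametrized curve up to a shift, by an explicit Borel rule.

For $t>0$ the function $e^{t\partial_s^2}y$ is an increasing diffeomorphism of
$\R$. Define $\beta_t(x)$ as the tangent vector at $x$ of the evolved curve
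determined by $x$. Set $\beta_t(x)=0$ where $\beta(x)=0$ or the rule does not
apply. Then $\eta_t$ follows $\beta_t$. A Borel set is $\rho_t$-null exactly when
it misses almost every constant curve and meets almost every line in zero length.
This condition does not depend on $t$.

For the last claim, apply the first part to $\eta'$ and to $\eta_T+\eta'$. The
field obtained from the sum agrees with $\beta_t$ almost everywhere for $\rho_t$,
and hence for $\rho_t'$.
\end{proof}

\subsection{Marking bent curves}

In the rest of this section we fix an ensemble $\eta$ of bent curves, an interval
$[t_0,T]$, and a finite measure $\mu$ on $[t_0,T]\times\T^d$.

Almost every linear map $\pi=(\pi_1,\pi_2):\R^d\to\R^2$ keeps three given
non-collinear points non-collinear. By Fubini's theorem we can fix $\pi$, depending
only on $\eta$, such that $\pi\omega$ is bent for almost every $\omega$. Put
\[
\Theta[X]=(\pi_1X_s)\det(\pi X_s,\pi X_{ss}).
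\]
A motion on $[t_1,t_2]$ is \emph{regular} if $m,\gamma$ are smooth on the closed
strip and, for each $t\in(t_1,t_2]$, $\Theta\ne0$ for almost every $s$. By
analyticity, a free motion is regular if its initial curve has a bent projection.

Let $\mathbb K$ be the countable field generated by the entries of $\pi$. Choose a
Cantor set $\Ca\subset\R$ such that
\begin{equation}\label{cantor}
\Ca-\Ca\text{ is Lebesgue null},\qquad(\Ca-\Ca)\cap\mathbb K=\{0\}.
\end{equation}
For this, at stage $n$ take $2^n$ disjoint intervals of length at most $8^{-n}$,
such that differences of points in distinct intervals avoid the first $n$ elements
of $\mathbb K$. Let $\Sigma$ be the image in $[t_0,T]\times\T^d$ of
\[
\{(t,x):\ \pi_2x-p(t,\pi_1x)\in\Ca\ \text{ for some }p\in\mathbb K[t,y]\}.
\]
A given point belongs to $\Sigma$ only for a null set of translates of $\Ca$. After
translating $\Ca$, we may thus assume $\mu(\Sigma)=0$.

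A \emph{square} will mean a closed square of the $(t,s)$-plane, with rational
corners, inside some strip $i<s<i+1$, $i\in\Z$. Suppose a number $c(R)\in\Ca$ is
given for each square $R$. A motion is \emph{marked} if almost every $(t,s)$ lies
in a square $R$ on which
\begin{equation}\label{mark}
\pi_1X_s\ne0,\qquad\operatorname{diam}X(R)<1,\qquad\pi_2X=p(t,\pi_1X)+c(R)
\end{equation}
for some $p\in\mathbb K[t,y]$. This does not depend on the lift of $X$, because
$\pi\Z^d\subset\mathbb K^2$.

\begin{lemma}\label{marking}
Let $(\hat X,\hat m,\hat\gamma)$ be a regular motion on $[t_1,t_2]$ and let
$\delta:(t_1,t_2]\to(0,\frac18]$ be continuous. There is a marked motion
$(X,m,\gamma)$ with the same initial curve such that:
\begin{itemize}
\item[(a)] $|X-\hat X|\le\sup\delta$, and $X-\hat X$ takes its values in the span
of the vectors $\hat X_s(t,s)$;
\item[(b)] $\log(m/\hat m)$, $\gamma-\hat\gamma$ and $q-\hat q$ extend by zero to
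smooth functions on $\R^2$, and they and their first $s$-derivatives are bounded
by $\delta(t)$;
\item[(c)] $\pi X(t,\cdot)$ is bent for every $t\in(t_1,t_2]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U=\{t_1<t<t_2,\ s\notin\Z,\ \Theta[\hat X]\ne0\}$. Suppose $Y:U\to\R^2$ is
smooth and $\det(Y_s,Y_{ss})\ne0$. Then the two equations
$\partial_tY=\alpha_2Y_{ss}+\alpha_1Y_s$ determine $\alpha_1$ and $\alpha_2$. When
$\alpha_2>0$ they also determine $m,\gamma,q$ through \eqref{alpha}, and
\[
F=(\alpha_2-\hat\alpha_2)\hat X_{ss}+(\alpha_1-\hat\alpha_1)\hat X_s .
\]
We start from $Y=\pi\hat X$ and modify its second component, treating each strip
$i<s<i+1$ separately.

Take the maximal closed dyadic squares in $U$ whose image under $\hat X$ has
diameter less than $\frac12$. Fill the interior of each, up to a null set, with a
fixed pattern of disjoint squares. This gives disjoint squares $R_1,R_2,\dots$
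covering almost all of the strip.

At step $j$, choose an open rectangle in $U$ that contains $R_j$ and misses
$R_1,\dots,R_{j-1}$. Choose a cutoff $\chi_j$ supported in it and equal to $1$ on
$R_j$. On this rectangle $(t,Y^1)$ are coordinates, so $Y^2=g(t,Y^1)$ with $g$
smooth. Add to $Y^2$ the function
\[
\chi_j\,\big(p+c(R_j)-g\big)(t,Y^1),\qquad p\in\mathbb Q[t,y].
\]
Rational polynomials are dense in $C^\infty$ of any open set. So we can choose $p$
such that the increments of $Y$, $\log m$, $\gamma$, $q$ and $(t_2-t_1)F$, with all
their derivatives of order at most $j$, are bounded by $2^{-j}\delta(t)$. We also
ask that $\det(Y_s,Y_{ss})$ change by at most $2^{-j-1}$ times its original
modulus.

The increments are summable in $C^\infty(\R^2)$, and their sums vanish to infinite
order outside $U$. The limit $Y$ solves \eqref{alpha} with the limit coefficients,
and its determinant does not vanish on $U$. On $R_j$ it has not changed since step
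$j$.

Let $Z$ be the bounded solution of
\[
\partial_tZ=\alpha_2Z_{ss}+\alpha_1Z_s+F,\qquad Z(t_1)=0,
\]
and put $X=\hat X+Z$. Then $X$ solves \eqref{alpha}, and the maximum principle
gives (a). Uniqueness of bounded solutions gives $\pi X=Y$, hence \eqref{mark}.
Property (b) holds by construction. Every slice with $t<t_2$ meets $U$, and
$Y=\pi\hat X$ at $t=t_2$, so (c) holds.
\end{proof}

Every choice in this proof is made from a countable set, and we always take the
first one that works. We do so after translating the strip to $0<s<1$ and choosing
the lift with $\hat X(t_1,0)\in[0,1)^d$. The construction is then Borel in its data
and commutes with the unit shift, so it applies to families.

\subsection{Exact return}

Let $X^0$ be the free motion with $m=1$ issued at time $t_0$ from a curve with bent
projection. Let $V$ be the span of the vectors $X^0_s(t,s)$, let $k=\dim V$, and
set
\[
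\Lambda=|\partial_sX^0\wedge\dots\wedge\partial_s^kX^0|.
\]
The analytic function $X^0_s(T,\cdot)$ already spans $V$. Therefore its Wronskian
is not identically zero, and $\Lambda(T,\cdot)$ has isolated zeros.

Let $L\ge4$ be an integer. We call $I=[i/L,(i+1)/L]$ \emph{good} if $T-2/L>t_0$ and
\[
\Lambda,\ |\Theta[X^0]|\ge\tfrac1L\ \text{ on }[T-\tfrac1L,T]\times I,\qquad
|X_s^0|\le L\ \text{ on }[T-\tfrac2L,T]\times3I,
\]
where $3I$ is the concentric interval of triple length. Let $G_L$ be the union of
the good intervals, each shortened by $L^{-2}$ at both ends. By continuity and the
Borel--Cantelli lemma, almost every $s$ lies in $G_{2^n}$ for all large $n$.

\begin{lemma}\label{return}
For every $L$ and every continuous $\delta:(t_0,T]\to(0,\frac18]$ there is a marked
motion on $[t_0,T]$, issued from the same curve as $X^0$, such that
\[
X(T,\cdot)=X^0(T,\cdot)\ \text{ on }G_L,\qquad m(t_0,\cdot)=m(T,\cdot)=1 .
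\]
Its projection is bent at all times. The functions $\log m,\gamma,q$ and their
first $s$-derivatives are bounded by $\delta(t)$. The construction is Borel and
commutes with the unit shift.
\end{lemma}

The proof is given in Appendix 1.

\subsection{Restoring the conservation of mass}

Marked motions violate \eqref{r3}, because $q\ne0$. We return the lost mass at
random times.

\begin{proposition}\label{sep}
Let $\eta$ be an ensemble of bent curves, and let $\eta_T$ be its free evolution
from $t_0$ to $T$. There are measures $f^{(N)}\uparrow f[\eta_T]$ with the
following property. For every $N$, every finite measure $\mu$ and every continuous
$\varepsilon>0$ on $(t_0,T]$, there is a relaxed solution on $[t_0,T]$ with
$f_{t_0}=f[\eta]$ such that:
\begin{itemize}
\item[(i)] $f_t\,dt$ is carried by the graph of a Borel function of $(t,x)$, and
$\rho_t\,dt\perp\mu$;
\item[(ii)] $\X(t)\le\int_{t_0}^t\varepsilon$ for all $t$;
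\item[(iii)] $f_T$ comes from an ensemble of bent curves, and
$f_T\ge e^{-(T-t_0)}f^{(N)}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $f^{(N)}$ be the contribution to $f[\eta_T]$ of the pairs $(\omega,s)$ with
$s\in\bigcap_{n\ge N}G_{2^n}$, for $N\ge2$. These measures increase to $f[\eta_T]$,
and depend on neither $\mu$ nor $\varepsilon$. Take $L=2^N$.

\emph{Construction.} A \emph{history} is a finite, possibly empty, sequence
$\theta=(\theta_1<\dots<\theta_n)$ in $(t_0,T)$. The triples $(\omega,\theta,R)$,
with $R$ a square in the strip $0<s<1$, form a standard Borel space. Fix a Borel
injection $c$ of this space into $\Ca$. Extend it to the other strips by
$c(\omega,\theta,R+(0,i))=c(S^i\omega,\theta,R)$.

To each history we attach a family over $\eta$, marked with
$c(\omega,\theta,\cdot)$. For the empty history use Lemma \ref{return}, with a
function $\delta$ to be chosen below. For $(\theta_1,\dots,\theta_n)$, stop the
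motion attached to $(\theta_1,\dots,\theta_{n-1})$ at time $\theta_n$. Start a free
motion from its current curve, with the weight $(1+q)m$. Then apply Lemma
\ref{marking} on $[\theta_n,T]$, with $2^{-n}\delta$ in place of $\delta$.

Now let $\theta_1<\theta_2<\cdots$ be the points after $t_0$ of a Poisson process
of rate one. At time $t$, use the family attached to the points that have already
occurred. Our solution is the expectation of the resulting measures.

\emph{Balance laws.} At a jump, $X$ is unchanged, $m$ becomes $(1+q)m$, and $\xi$
becomes $\xi/(1+q)$. So the jumps of $\av\phi$, $\av{\xi\cdot\psi}$ and $\K$ are
respectively
\[
\av{q\phi},\qquad0,\qquad-\frac12\Big\langle\frac q{1+q}|\xi|^2\Big\rangle .
\]
Between jumps Lemma \ref{balance} applies. After $n$ jumps we have
$|q|\le2^{-n-3}$. Hence, along every history, $m$ is uniformly bounded and
$\K\le2e^{T-t_0}\K(f[\eta])$.

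Since the rate is one, the derivative of each expectation is the expectation of the
derivative plus that of the jump. The two terms $\av{q\phi}$ cancel, so
(\ref{r1}--\ref{r3}) hold. For the energy we find
\[
\X(t)=\frac12\int_{t_0}^t\mathbb E\Big\langle\frac{q^2}{1+q}|\xi|^2\Big\rangle
\le4e^{T-t_0}\K(f[\eta])\int_{t_0}^t\delta^2 .
\]
A small enough $\delta$ gives (ii). All curves are bent at time $T$, and with
probability $e^{-(T-t_0)}$ no jump has occurred. So Lemma \ref{return} gives (iii).

\emph{Absence of overlap.} By \eqref{mark}, $\rho_t\,dt$ is carried by $\Sigma$,
and hence is singular to $\mu$. The set
\[
\mathcal N=\bigcup\big\{p^{-1}(\Ca-\Ca):\ p\in\mathbb K[t,y]\text{ nonconstant}\big\}
\]
is Lebesgue null in $\R^2$, since a nonconstant polynomial is a submersion almost
everywhere. Consider the quadruples $(\omega,\theta,t,s)$, $0<s<1$, such that
$(t,s)$ lies in a square satisfying \eqref{mark} and
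$(t,\pi_1X)\notin\mathcal N$. On such a square $(t,\pi_1X)$ are coordinates, so
these quadruples form a Borel set of full measure.

We claim that the map to $(t,X)\in[t_0,T]\times\T^d$ is injective on this set.
Suppose two quadruples have the same image, and choose lifts that agree at that
point. By \eqref{mark},
\[
(p-p')(t,\pi_1X)=c'-c .
\]
As $(t,\pi_1X)\notin\mathcal N$, the polynomial $p-p'$ is constant. Thus
$c'-c\in\mathbb K$, and $c=c'$ by \eqref{cantor}. So $\omega$, $\theta$ and the
square are the same for both quadruples. The first two conditions in \eqref{mark}
then give $s=s'$.

An injective Borel map between standard Borel spaces has a Borel inverse on its
image. Therefore $\xi$ is a Borel function of $(t,X)$, which proves (i).
\end{proof}

\section{Weak solutions to the Eulerian heat equation}

\subsection{Releasing energy from an overlap}

Applying Lemma \ref{rep} to the fields of an ensemble lowers its energy by its
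defect. This may, however, create new straight curves, which we could not separate
from the old ones. We avoid them by giving up half of the gain.

\begin{lemma}\label{release}
Let $\eta$ be an ensemble whose straight part follows $\beta$ and has density
$\rho^\st$. There is an ensemble with the same fields as $\eta$, and with energy
$\K(f[\eta])-\frac12\Delta(f[\eta])$, whose straight part follows $\beta$ and has
density at most $\rho^\st$.
\end{lemma}

\begin{proof}
Normalize the mass to one. Let $\eta'$ be given by Lemma \ref{rep} for the fields
$(B,\rho)$ of $\eta$. Then $\nu=\frac12(\eta+\eta')$ has the required fields and
energy. Disintegrate it as $\nu=\int\nu_x\,d\rho(x)$ with respect to $\omega(0)$.

Let $(s_i)$ be a Poisson process of rate one on $\R$. Given these points, build a
curve $Y$ as a Markov chain of pieces: $Y(s_i)$ has law $\rho$, and on
$[s_i,s_{i+1}]$ the curve copies the beginning of a fresh curve of law
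$\nu_{Y(s_i)}$. This is consistent because $\nu$ is shift invariant. The law
$\nu'$ of $Y$ is an ensemble, and $f[\nu']=f[\nu]$.

Let $h(x)$ be the probability that a piece starting at $x$, with its exponential
length, is bent. Let $N(s)$ count the bent pieces that start in $(0,s]$. Both
\[
N(s)-\sum_{0<s_i\le s}h(Y(s_i))\qquad\text{and}\qquad
\sum_{0<s_i\le s}h(Y(s_i))-\int_0^sh(Y)
\]
have second moment at most $s$, by orthogonality of martingale increments. The
event $A$ that $Y$ is straight is shift invariant, and $N=0$ on $A$. Hence
$s\,\mathbb E[1_Ah(Y(0))]\le2\sqrt s$ for all $s>0$. So the density of the straight
part of $\nu'$ is carried by $\{h=0\}$.

By shift invariance, almost every bent curve of $\eta$ is already bent on
$[0,\infty)$. So the density of $\eta^\be$ gives no mass to $\{h=0\}$. Above that
set, consequently, $f[\eta]=f[\eta']=f[\eta^\st]$. It follows that
$f[(\nu')^\st]\le f[\eta^\st]$, and this measure is carried by the graph of
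$\beta$. By Lemma \ref{rep}, we may replace $(\nu')^\st$ by an ensemble following
$\beta$ without changing $f$. The result has all the stated properties.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\eta_t$ be the free evolution used for Theorem \ref{explicit}. By Lemma
\ref{lines}, its straight part follows a field $\beta_t$; let $\rho_t^\st$ be the
density of that part. If $\Delta(f[\eta_t])=0$ for almost every $t$, Lemma
\ref{relax} ends the proof. This is always the case when $d=1$.

Otherwise, let $t_0\ge0$ be the largest time such that the defect vanishes almost
everywhere on $[0,t_0]$. Choose $T_n>t_0$, $n\ge1$, decreasing to $t_0$, with
$\Delta(f[\eta_{T_n}])>0$.

\emph{The available energy.} Let $f_n^{(N)}$ be the measures of Proposition
\ref{sep} for $\eta^\be_{t_0}$ on $[t_0,T_n]$. Then
\[
f[\eta^\st_{T_n}]+f_n^{(N)}\uparrow f[\eta_{T_n}]\qquad\text{as }N\to\infty.
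\]
Disintegration in $x$ shows that an increasing limit of measures carried by graphs
is carried by a graph. We can therefore fix $N=N_n$ such that
\[
g_n:=\tfrac12e^{-(T_n-t_0)}\Delta\big(f[\eta^\st_{T_n}]+f_n^{(N_n)}\big)>0 .
\]
The function $g(t)=\sum_{T_n\le t}2^{-n}g_n$ is positive and nondecreasing for
$t>t_0$. Choose a continuous function $\varepsilon$ on $(t_0,\infty)$ with
$0<\varepsilon(t)\le e^{-(t-t_0)}g(t)$. Then
\begin{equation}\label{budget}
\int_{t_0}^t\varepsilon\le g(t)\qquad\text{for all }t>t_0 .
\end{equation}

\emph{The $n$-th solution.} For each $n$ we build a relaxed solution $f^n$ on
$[t_0,\infty)$, starting from $f[\eta_{t_0}]$. On $[t_0,T_n]$, let the straight
part evolve freely, and apply Proposition \ref{sep} to the bent part with $N_n$ and
$\varepsilon$. By (iii) and the monotonicity of $\Delta$, the total ensemble at
time $T_n$ has defect at least $2g_n$. Replace it by the ensemble of Lemma
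\ref{release}. From then on, let the new straight part evolve freely, and apply
Proposition \ref{sep} to the new bent part on consecutive unit intervals. The
excess of $f^n$ satisfies
\begin{equation}\label{exn}
\X^n(t)\le\int_{t_0}^t\varepsilon-g_n1_{\{t\ge T_n\}} .
\end{equation}

Altogether Proposition \ref{sep} is used countably many times, and the measures
$\mu$ remain to be chosen. Arrange these uses in one sequence, each coming after
the one that provides its initial ensemble. Each time, let $\mu$ be the sum of
$\rho_t^\st\,dt$ and of the space-time densities produced by the earlier uses,
restricted to the interval at hand.

\emph{Superposition.} Set $f_t=f[\eta_t]$ for $t\le t_0$, and
$f_t=\sum_n2^{-n}f^n_t$ for $t\ge t_0$. The bounds given by \eqref{exn} are uniform
in $n$, so this is a relaxed solution. By \eqref{budget} and \eqref{exn}, its
excess is nonpositive at all times.

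After $t_0$, Lemmas \ref{lines} and \ref{release} show that all straight
contributions lie on the graph of $\beta_t$, with densities absolutely continuous
with respect to $\rho_t^\st\,dt$. Each bent contribution lies on a graph. The
space-time densities of the bent contributions are singular to each other and to
$\rho_t^\st\,dt$. Hence $f_t\,dt$ lies on a single graph, and $\Delta(f_t)=0$ for
almost every $t$. Lemma \ref{relax} shows that the fields form an admissible weak
solution, which is also dissipative. \qed

\subsection{Proof of Theorem \ref{sharp}}

The integral curves of $b_0$ that meet the open set
$\{b_0\wedge(b_0\cdot\nabla)b_0\ne0\}$ are bent. So the ensemble of Lemma
\ref{rep} has a nonzero bent part. Let its straight part evolve freely, and apply
Proposition \ref{sep} to its bent part on $[0,1],[1,2],\dots$ By Lemmas
\ref{lines} and \ref{relax}, any choice of $\mu\ge\rho_t^\st\,dt$ gives a weak
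solution with the required inequality. Repeat the construction, adding to $\mu$ the
bent densities already obtained. The resulting solutions share their straight part
and have nonzero, mutually singular bent parts. They are therefore distinct. \qed

\section{Appendix 1: proof of Lemma \ref{return}}

We must control $k$ components with the single scalar function $\gamma$. We solve
the linearized problem approximately by a triangular system, in the spirit of
algebraic solvability \cite{DL}. We then iterate on shrinking time intervals, as in
\cite{LR}. No result from these papers is needed.

If there is no good interval, apply Lemma \ref{marking} to $X^0$. Otherwise set
\[
A=3d^2+2d+3,\qquad\ell_j=2^{-j},\qquad\lambda_j=\ell_j^{2A+1},\qquad
T_j=T-\ell_j^2\qquad(j\ge j_0).
\]
Constants $C$ depend only on $d$, $L$, $\pi$ and the order of differentiation. The
integer $j_0$ is large in terms of these constants and of
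$\min_{[T-1/L,T]}\delta$. In particular it does not depend on the curve. By
interior estimates for the heat equation, all derivatives of $X^0_s$ are bounded by
constants $C$ on $[T-1/L,T]\times I$, for each good interval $I$.

For each such $I$, let $I_{j_0}=I$. Obtain $I'_j$ from $I_j$, and $I_{j+1}$ from
$I'_j$, by removing a length $\sqrt{\ell_j}$ at both ends. For large $j_0$ all
these intervals contain $I\cap G_L$. We construct $X$ up to time $T_j$, with bent
projection, so that $w=X-X^0$ takes its values in $V$ and
\begin{equation}\label{ind}
|w(T_j)|\le1-\ell_j\ \text{ on }\R,\qquad
|w(T_j)|\le\lambda_j\ \text{ on every }I_j .
\end{equation}
For $j=j_0$, apply Lemma \ref{marking} to $X^0$ on $[t_0,T_{j_0}]$, with
$\min(\delta,\lambda_{j_0})$ in place of $\delta$. Now assume \eqref{ind}, and
write $\ell=\ell_j$, $\lambda=\lambda_j$, $T'=T_{j+1}$ and $\tau=\ell^{3d+1}$.

\subsection*{The uncontrolled error}
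Let $w^0(t)=e^{(t-T_j)\partial_s^2}w(T_j)$. For $t\in[T'-\tau,T']$ we have
$\ell^2/4\le t-T_j\le\ell^2$. So the heat kernel gives
\begin{equation}\label{w0}
|\partial_s^nw^0|\le C\ell^{-n}\big(\lambda+e^{-1/(C\ell)}\big)
\le C\ell^{-n}\lambda\qquad\text{on }I'_j .
\end{equation}
Since $\Lambda\ge1/L$, on $I_j'$ we can write
\[
-w^0(T')=\sum_{i=0}^{k-1}g_i\,\partial_s^{i+1}X^0(T'),\qquad
|g_i^{(n)}|\le C\ell^{-n}\lambda .
\]

\subsection*{The control}
For a scalar function $M(s)$, put
\[
D_nM=\sum_{i=0}^n\binom ni2^iM^{(2n-i)}\,\partial_s^{i+1}X^0 .
\]
As $X^0$ solves the heat equation, induction on $n$ gives
\begin{equation}\label{taylor}
\frac{d^n}{dh^n}\,e^{h\partial_s^2}\big[MX_s^0(T'-h)\big]
=e^{h\partial_s^2}\big[(D_nM)(T'-h)\big].
\end{equation}
On $I'_j$, the equation $\sum_{n<k}(D_nM_n)(T')/n!=-w^0(T')$ reads
\[
\sum_{n=i}^{k-1}\frac{2^i}{n!}\binom niM_n^{(2n-i)}=g_i,\qquad0\le i<k .
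\]
Starting from $i=k-1$, it determines each $M_i^{(i)}$, with the loss of one
derivative at each step. Integrate from the left endpoint. Multiply by a cutoff
supported in $I'_j$ and equal to $1$ near $I_{j+1}$. Summing over the good
intervals, we get functions $M_0,\dots,M_{k-1}$ on $\R$ such that
\begin{equation}\label{M}
\|M_i\|_{C^n}\le C\ell^{-n-d}\lambda,\qquad
\sum_{n<k}\frac{(D_nM_n)(T')}{n!}=-w^0(T')\quad\text{on every }I_{j+1}.
\end{equation}
Fix $\varphi_n\in C_c^\infty(0,1)$ with $\int h^i\varphi_n(h)\,dh=\delta_{in}$ for
$0\le i,n<k$, and set
\[
u(t,s)=\sum_{n<k}\tau^{-1-n}\varphi_n\Big(\frac{T'-t}\tau\Big)M_n(s).
\]
Then $\|u(t)\|_{C^3}\le C\ell^{-A}\lambda=C\ell^{A+1}$. Use Taylor's formula in $h$,
with remainder of order $k$. By \eqref{taylor} and \eqref{M},
\begin{equation}\label{lin}
\int_0^\tau e^{h\partial_s^2}\big[(uX_s^0)(T'-h)\big]\,dh
=-w^0(T')+O(\tau\ell^{-3d}\lambda)\qquad\text{on }I_{j+1},
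\end{equation}
and $\tau\ell^{-3d}\lambda=\ell\lambda$.

\subsection*{The nonlinear error}
Let $\hat X$ solve $\partial_t\hat X=\hat X_{ss}+u\hat X_s$ on $[T_j,T']$, starting
from $X(T_j)$. This is a motion with $\hat m=1$, $\hat\gamma=u$ and $\hat q=u_s$.
The function $w^1=\hat X-X^0-w^0$ vanishes up to time $T'-\tau$, takes its values
in $V$, and solves
\[
\partial_tw^1=w^1_{ss}+uw^1_s+u(X^0_s+w^0_s).
\]
Apply the maximum principle to this equation and to its first two $s$-derivatives.
With \eqref{w0}, we get $\|w^1(t)\|_{C^2}\le C\ell^{-A}\lambda$. Hence
\[
|u(w^0_s+w^1_s)|\le C\ell^{-2A}\lambda^2=C\ell\lambda .
\]
Duhamel's formula and \eqref{lin} now give
\begin{equation}\label{gain}
|\hat X-X^0|(T')\le C\ell\lambda\ \text{ on }I_{j+1},\qquad
|\hat X-X^0|\le1-\ell+C\ell^{A+1}\ \text{ everywhere}.
\end{equation}

The motion $\hat X$ is regular. Up to time $T'-\tau$ this holds because it is free,
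with bent projection. At later times it is $O(\ell)$-close to $X^0$ in $C^2(I'_j)$,
so $\Theta[\hat X]\ne0$ on the closed intervals $I'_j$. On each complementary
interval it solves the heat equation. There $\Theta[\hat X]$ is analytic in $s$ and
nonzero near an endpoint, so its zeros are isolated.

Apply Lemma \ref{marking} to $\hat X$, with the constant $\ell\lambda$ in place of
$\delta$. This defines $X$ on $[T_j,T']$. For large $j_0$, \eqref{gain} yields
\eqref{ind} at rank $j+1$. Moreover $\log m,\gamma,q$ and their first
$s$-derivatives are $O(\ell^{A+1})$, and so are bounded by $\delta$. The
coefficients are smooth across the times $T_j$, and hence so is $X$.

\subsection*{The final time}
The function $w$ is bounded. It solves \eqref{alpha} with the additional source
$(\alpha_2-1)X^0_{ss}+\alpha_1X^0_s$, which is locally bounded near $t=T$. The
functions $\alpha_2$, $1/\alpha_2$, $\partial_s\alpha_2$ and $\alpha_1$ are
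bounded. Multiply the equation by $\chi^2w$ and then by $\chi^2w_{ss}$, with
suitable cutoffs $\chi$. This shows that $\partial_tw$ and $w_{ss}$ are locally
square integrable up to $t=T$. So $X$ extends continuously to $T$ in $H^1_{loc}$.
Finally $m\to1$ uniformly, and $w(T)=0$ on $G_L$ by \eqref{ind}. In particular
$\pi X(T,\cdot)$ is bent. \qed

\section{Appendix 2: the relative entropy inequality}

Given trial fields $b^*,v^*\in C^1([0,T]\times\T^d;\R^d)$, let
$D_t^*=\partial_t+v^*\cdot\nabla$ and
\begin{gather*}
\mathrm L_1=|v^*|^2+\tfrac12D_t^*|b^*|^2-(b^*\cdot\nabla)(b^*\cdot v^*),\\
\mathrm L_2=-D_t^*b^*+(b^*\cdot\nabla)v^*,\qquad
\mathrm L_3=-v^*+(b^*\cdot\nabla)b^*,\\
\mathcal Q_r(y,z)=\tfrac r2|y|^2+|z|^2-y^iy^j\partial_jv_i^*
+y^iz^j(\partial_jb_i^*-\partial_ib_j^*).
\end{gather*}
Set $E=\frac12\int\rho|b-b^*|^2$ and
$R=\int(\rho\mathrm L_1+B\cdot\mathrm L_2+P\cdot\mathrm L_3)$. According to
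\cite{BD}, a dissipative solution has weak-$*$ continuous fields $(B,\rho)$
attaining the data, and satisfies $\nabla\cdot B=0$,
$\partial_t\rho+\nabla\cdot P=0$ and
\begin{equation}\label{diss}
e^{-rt}E(t)+\int_0^te^{-rt'}\Big[\int\rho\,\mathcal Q_r(b-b^*,v-v^*)-R\Big]dt'
\le E(0)<\infty .
\end{equation}
This is required for all trial fields and all $r\ge r_0$, where $r_0\ge0$ is such
that $\mathcal Q_{r_0}(y,z)\ge\frac12(|y|^2+|z|^2)$.

We prove \eqref{diss} under the assumptions of Lemma \ref{relax}, by transposing
the computation of \cite{BD}. Relations (\ref{r1}--\ref{r3}) extend by density to
time-dependent $C^1$ test functions. Let $\mathcal E=\frac12\av{|\xi-b^*|^2}$ and
$W=(\xi-b^*,\zeta-v^*)$. Then $\mathcal E-\X$ is absolutely continuous, and its
derivative is the average of
\[
-|\zeta|^2-(\xi-b^*)\cdot\partial_tb^*
-\xi^i\zeta^j(\partial_jb_i^*-\partial_ib_j^*)+\tfrac12\zeta\cdot\nabla|b^*|^2 .
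\]
Expanding $\mathcal Q_0(W)$ shows that this expression equals
\[
-\mathcal Q_0(W)+\mathrm L_1+\xi\cdot\mathrm L_2+\zeta\cdot\mathrm L_3
-\big(\zeta\cdot v^*+\xi^i\xi^j\partial_jv_i^*\big)+\xi\cdot\nabla(b^*\cdot v^*).
\]
The last two terms have zero average by \eqref{r1}. Therefore
\[
e^{-rt}\mathcal E(t)+\int_0^te^{-rt'}\big[\av{\mathcal Q_r(W)}-R\big]dt'
=\mathcal E(0)+e^{-rt}\X(t)+r\int_0^te^{-rt'}\X\,dt' .
\]
Since $\X\le0$ and $\Delta(f_0)=0$, the right-hand side is at most
$\mathcal E(0)=E(0)$. As $\mathcal Q_r$ is convex, Jensen's inequality on the
left-hand side gives \eqref{diss}. \qed

\end{document}
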